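\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\stc}{\mathrm{sc}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Typical state complexity of concatenation and star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the concatenation and the star of languages recognized by random $n$-state deterministic automata over $k\ge2$ letters, each state being terminal with probability $b$. Under the uniform distribution, the state complexity of the concatenation lies, with high probability, between $\exp(n^{1/2-o(1)})$ and $\exp(O(n^{3/4}))$. The star has a threshold at $k(1-b)=1$. At or below it, and thus for uniform binary automata, the star is cofinite with high probability and its state complexity converges in distribution. Above it, the state complexity is a stretched exponential with a limit probability given by an explicit algebraic equation, and is at most quasi-polynomial otherwise.
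\end{abstract}

\section{Introduction}

The \emph{state complexity} $\stc(K)$ of a regular language $K$ is the number of states of its minimal automaton. It measures the cost of an operation on languages, independently of the algorithm that performs it. In the worst case this cost is known exactly. Starting from automata with $n$ states, concatenation can require $n2^n-2^{n-1}$ states, and star $3\cdot2^{n-2}$ states \cite{Mas,YZS}. Many variants are surveyed in \cite{GMRY}. The automata that attain these bounds are very special, and say little about a typical input.

The average case was first considered by Nicaud \cite{Nic99}, who solved the problem for a one-letter alphabet: the average cost is then linear for concatenation and bounded for star. Bassino, Giambruno and Nicaud \cite{BGN} treated finite languages given as lists of words. For random automata over two or more letters, we know of no result on either operation.

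Some neighbouring questions have been answered (see also the survey \cite{Nic14}). Bassino, David and Sportiello \cite{BDS} found the asymptotic proportion of minimal automata. De Felice and Nicaud \cite{DFN} proved that the reversal of a random language typically has super-polynomial state complexity. The closest work is that of Carayol, Duchon, Koechlin and Nicaud \cite{CDKN}, who add one random transition to a random deterministic automaton. For each $d$, they show that the state complexity then exceeds $n^d$ with a probability bounded away from zero.

In this paper we determine, for the uniform distribution and every $k\ge2$, whether concatenation and star typically blow up. Concatenation does so with high probability. Star does not when $k=2$, and does with an explicit limit probability when $k\geq3$. The blow-up is of the form $\exp(n^{\Theta(1)})$, hence far from both the polynomial and the worst-case behaviour. We do not determine the exact exponent.

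We start from the main idea of \cite{BDS}. There, two states are explored simultaneously along the same words. Unless a small motif is present, the exploration keeps finding new states, and each of them is terminal or not independently of the others. We apply this idea to $n^{1/2-o(1)}$ trajectories of length $n^{1/2-o(1)}$. Revisited states can then no longer be excluded, and the main technical step is to show that they are mostly harmless. The exposure of one trajectory at a time, followed by a union bound over words, also appears in the study of reset words \cite{CP,Mar}, where it is used up to length $n^{1/3}$. Our way of counting residuals is a variant of the fooling-set argument \cite{Bir}, combined with a percolation bound in the spirit of \cite{Lyo}.

Section~\ref{sec.statement} fixes the notation, states the two theorems and gives a heuristic explanation. Section~\ref{sec.structure} reduces the theorems to four propositions, which are proved in Section~\ref{sec.proofs}. Section~\ref{sec.conseq} draws some algorithmic consequences. Two technical lemmas are proved in the appendices.

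\section{Statement of the result}
\label{sec.statement}

We write $[n]=\{1,\dots,n\}$. The alphabet is $\Sigma=[k]$, with $k\ge2$ fixed. A \emph{random automaton} $A$ has state set $Q=[n]$ and initial state $1$. The targets of its $kn$ transitions are independent and uniform in $Q$. Each state is terminal with a fixed probability $b\in(0,1)$, independently of everything else, and we call this information the \emph{mark} of the state. We put
\[
\rho=1-b .
\]
The value $b=\frac12$ gives the uniform distribution.

The state reached from $z$ by reading $u$ is $z\cdot u$, and $L$ is the language of $A$. Recall that $\stc(K)$ is the number of distinct \emph{residuals} $\{y: wy\in K\}$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Implicit constants may depend on all the fixed parameters.

Let $R$ be the random language that contains each nonempty word independently with probability $b$. If $k^d=o(\sqrt n)$, then w.h.p.\ the words of length at most $d$ lead from state $1$ to distinct states. Hence $L$ and $R$ can be coupled so that w.h.p.\ they agree on the nonempty words of length at most $d$. We refer to this as the \emph{local coupling}.

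The words with no nonempty suffix in $R$ form a tree, in which the children of $v$ are of the form $av$ with $a\in\Sigma$. This \emph{suffix tree} is a Galton--Watson tree with offspring law $\mathrm{Bin}(k,\rho)$. It is infinite with probability $\sigma$, the largest root in $[0,1]$ of
\begin{equation}\label{eq.sigma}
1-\sigma=(1-\rho\sigma)^k ,
\end{equation}
and $\sigma>0$ if and only if $k\rho>1$ \cite{AN}.

\begin{theorem}\label{th.concat}
Let $L_1,L_2$ be the languages of two independent random automata, and assume $k\rho\ge1$, which always holds for the uniform distribution. Then w.h.p.
\[
\exp\big(n^{1/2-o(1)}\big)\le\stc(L_1L_2)\le\exp\big(O(n^{3/4})\big).
\]
\end{theorem}

\begin{theorem}\label{th.star}
Let $L$ be the language of a random automaton.
\begin{enumerate}
\item If $k\rho\le1$, then $R^*$ is almost surely cofinite, and the law of $L^*$ converges to the law of $R^*$ in total variation. In particular, $\stc(L^*)$ converges in distribution to a finite random variable.
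\item If $k\rho>1$, there are constants $\alpha,C>0$ such that
\[
\PP\big(e^{n^\alpha}\le\stc(L^*)\le e^{Cn^{3/4}}\big)\to\sigma,
\qquad
\PP\big(\stc(L^*)\le e^{\log^6n}\big)\to1-\sigma .
\]
\end{enumerate}
\end{theorem}

Table~\ref{tab} gives $\sigma$ for the uniform distribution. The binary case falls exactly on the threshold.

\begin{table}[h]
\[
\begin{array}{r|ccccc}
k&2&3&4&5&6\\\hline
\sigma&0&0.76393&0.91262&0.96242&0.98268
\end{array}
\]
\caption{\label{tab}The limit probability that the star blows up, for $b=\frac12$.}
\end{table}

Two simple remarks will be used for the upper bounds.

\begin{remark}\label{rem.subset}
For the star, put $P=L^*$. For the concatenation, put $P=L_1$ and let $A$ be the automaton of $L_2$. The residual by a word $w$ is determined by the set
\[
S(w)=\{1\cdot v:\ w=uv,\ u\in P\}
\]
of states of $A$, together with one more datum. For the star this is whether $w\in L^*$, and for the concatenation it is the state reached by $w$ in the first automaton. Write $w=w'v$ with $|v|=\ell$, and let $I=\{i\in[\ell]: w'v_1\cdots v_i\in P\}$. Then
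\[
S(w)=S(w')\cdot v\ \cup\ \{1\cdot v_{i+1}\cdots v_\ell:\ i\in I\}.
\]
Consider a family of words of length at least $\ell$ in which, for each pair $(v,I)$, the set $S(w')\cdot v$ takes at most $M$ values. This family has at most $n(2k)^\ell M$ residuals.
\end{remark}

A language is \emph{$h$-blocking} if every word of length $h$ has a nonempty suffix in it. For $L$, this is a property of a bounded neighbourhood of the initial state. For $R$, it holds for some $h$ exactly when the suffix tree is finite.

\begin{remark}\label{rem.block}
Let $K$ be $h$-blocking. If $h$ consecutive prefixes of a word belong to $K^*$, then so do all its longer prefixes. Indeed, the next prefix is one of the previous $h$ followed by a word of $K$. In particular, the residual of $K^*$ by such a word is $\Sigma^*$.
\end{remark}

The following picture is not a proof, but it explains the results.
\begin{enumerate}
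\item Each prefix of $w$ in $P$ releases a particle at the initial state of $A$. The word is rejected when all the particles end on non-terminal states.
\item As long as there are fewer than $\sqrt n$ particles, most of them end on distinct states. Each one thus costs an independent factor $\rho$.
\item For the star, nearly every prefix releases a particle. Long rejected words then exist only if the $k$ choices for a letter compensate for the factor $\rho$. For the concatenation, one can use words with few prefixes in $L_1$, and the compensation is easy.
\item A word that has released many particles has very few short rejected continuations. If exponentially many short words are the end of such a rejected word, there must be exponentially many residuals.
\end{enumerate}

\section{Structure of the proof}
\label{sec.structure}

The upper bounds rest on two propositions.

\begin{proposition}\label{prop.rank}
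Let $\ell=\lceil n^{1/4}\rceil$. W.h.p., $|Q\cdot v|=O(n^{3/4})$ for all $v\in\Sigma^\ell$.
\end{proposition}

\begin{proposition}\label{prop.block}
\leavevmode
\begin{enumerate}
\item For fixed $h$, the probability that $L$ is $h$-blocking and $\stc(L^*)>e^{\log^6n}$ tends to $0$.
\item If $k\rho\le1$, then $R^*$ is almost surely cofinite.
\end{enumerate}
\end{proposition}

The two lower bounds are obtained from a common construction. Fix a constant $\gamma\in(0,\frac1{10}]$ and put
\[
\eps=\gamma/20,\qquad N=\lfloor n^{1/2-\gamma}\rfloor .
\]

\begin{definition}
A \emph{scheme} for $A$ consists of integers $m,\ell,\kappa$, pairwise disjoint sets of \emph{blocks} $C_1,\dots,C_m\subseteq\Sigma^\ell$, a nonempty set $G$ of \emph{seeds} of a common length at most $\kappa$, and a prefix-closed set $\Pi$ of words of length at most $\kappa$. A \emph{candidate of level $i$} is a word $u_i\cdots u_1g$ with $u_j\in C_j$ and $g\in G$. We require the following.
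\begin{enumerate}
\item[(S1)] $\ell\le\kappa=O(\log n)$, \ $n^{\Omega(1)}\le m\le n^{1/2-2\gamma}$, \ $|C_i|,|G|\le n^\eps$, \ and $|\Pi|\le N$.
\item[(S2)] $\Pi$ contains all factors of length at most $\kappa$ of all candidates. No word of length $\kappa$ occurs more than $n^{\gamma/2}$ times in one candidate.
\item[(S3)] The words of $\Pi$ lead from state $1$ of $A$ to distinct states. The scheme depends on $A$ only through the transitions and marks met along these words.
\end{enumerate}
\end{definition}

Given a scheme, we put $t=\lfloor m/\log^3n\rfloor$ and $r=\lceil\log^2n\rceil$. The next statement is the precise form of item 4 in the list above.

\begin{proposition}\label{prop.few}
For a scheme, the following holds w.h.p. For every $x=u_m\cdots u_{t+1}\in C_m\cdots C_{t+1}$, there are fewer than $r$ candidates $y$ of level $t$ such that none of the words $u_j\cdots u_{t+1}y$, $t<j<m$, belongs to $L$.
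\end{proposition}

A scheme is \emph{productive} for a language $K$ if two more conditions hold.
\begin{enumerate}
\item[(P1)] If a candidate $u_m\cdots u_1g$ is not in $K$, then none of its suffixes $u_j\cdots u_1g$, $1\le j<m$, is in $L$.
\item[(P2)] Let $C_i'$ be independent uniform subsets of $C_i$ of size $\lfloor|C_i|/2\rfloor$. Then w.h.p.\ some word of $C'_m\cdots C'_1G$ is not in $K$.
\end{enumerate}

\begin{lemma}\label{lem.count}
If a scheme is productive for $K$, then w.h.p.\ $\stc(K)\ge2^{t-1}/r$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of candidates $y$ of level $t$ for which some $x_y\in C_m\cdots C_{t+1}$ satisfies $x_yy\notin K$. A given $y$ belongs to $C'_t\cdots C'_1G$ with probability at most $2^{-t}$. Thus, given the automata and the scheme, the event in (P2) has probability at most $2^{-t}|Y|$. It follows that $|Y|\ge2^{t-1}$ w.h.p.

If $x_y$ and $x_{y'}$ have the same residual, then $x_yy'\notin K$. By (P1) and Proposition~\ref{prop.few}, w.h.p.\ each residual arises in this way from fewer than $r$ elements of $Y$.
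\end{proof}

\begin{proposition}\label{prop.scheme}
\leavevmode
\begin{enumerate}
\item Let $k\rho>1$ and $\gamma=\frac1{10}$. On an event of probability at least $\sigma-o(1)$, there is a scheme that is productive for $L^*$, conditionally on this event.
\item Let $k\rho\ge1$ and let $\gamma$ be small enough. W.h.p.\ there is a scheme for the automaton of $L_2$, with $m=\lfloor n^{1/2-2\gamma}\rfloor$, that is productive for $L_1L_2$.
\end{enumerate}
\end{proposition}

We now deduce the theorems. There are at most $k^\ell$ words shorter than $\ell$. So Proposition~\ref{prop.rank} and Remark~\ref{rem.subset}, with $M=2^{O(n^{3/4})}$, give the upper bound $\exp(O(n^{3/4}))$ for both operations. Lemma~\ref{lem.count} and Proposition~\ref{prop.scheme}(2), with $\gamma$ arbitrarily small, complete Theorem~\ref{th.concat}.

For Theorem~\ref{th.star}(2), Lemma~\ref{lem.count} and Proposition~\ref{prop.scheme}(1) show that the first probability is at least $\sigma-o(1)$. By the local coupling and Proposition~\ref{prop.block}(1), the second is at least $\PP(R\text{ is $h$-blocking})-o(1)$ for each fixed $h$, hence at least $1-\sigma-o(1)$. The two events are disjoint for large $n$, so both limits follow.

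Finally, let $k\rho\le1$. By Proposition~\ref{prop.block}(2), almost surely there is a least $T\geq1$ such that $R^*$ contains all words with length in $[T,2T)$. Every longer word is a product of such words. The value of $T$ and the language $R^*$ are therefore determined by the words of $R$ shorter than $2T$. The local coupling gives $L^*=R^*$ with probability at least $\PP(2T\le d)-o(1)$ for each fixed $d$, which proves Theorem~\ref{th.star}(1).

\section{Proofs of the lemmas}
\label{sec.proofs}

Throughout, transitions and marks are \emph{revealed} only when they are needed. A transition goes from its \emph{tail} to its \emph{head}. A state is \emph{seen} if it is the initial state or an end of a revealed transition.

\begin{proof}[Proof of Proposition~\ref{prop.rank}]
Fix $v\in\Sigma^\ell$ and a state $z$. We first show that $\PP(z\in Q\cdot v)=O(1/\ell)$. Explore backwards from $z$, breadth first, taking as generation $i+1$ the predecessors of generation $i$ under the letter $v_{\ell-i}$. Stop if a state is found twice, or if more than $\ell^2$ states have been found.

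Until then, the process is dominated by a Galton--Watson process with offspring law $\mathrm{Bin}(n,1/(n-\ell^2))$, whose mean is $\mu=1+O(\ell^{-2})$. Its first $\ell$ generations have expected total size $O(\ell)$. So the size limit is exceeded with probability $O(1/\ell)$, and a state is found twice with probability $O(\ell\cdot\ell^2/n)=O(1/\ell)$. The probability $p_i$ that the dominating process reaches generation $i$ satisfies $p_{i+1}\le\mu p_i-p_i^2/4$, whence $p_\ell=O(1/\ell)$.

Thus $M=2\,\EE|Q\cdot v|$ is $O(\ell^3)$, and the event $\mathcal E=\{|Q\cdot v|\le M\}$ has probability at least $\frac12$.

Now let $s\ge2M$ be an integer, and take an automaton with $|Q\cdot v|\ge s$. Choose $s$ states with distinct images under $v$, and let $\alpha_e$ be the number of their trajectories that use the transition $e$. These trajectories occupy distinct states at each time. Hence $\alpha_e\le\ell$, and $\|\alpha\|_2\le\ell\sqrt s$ since $\sum_e\alpha_e\le s\ell$. Any automaton in $\mathcal E$ must alter at least $s-M\ge s/2$ of the trajectories, so it differs from ours on a set of transitions of total weight at least $s/2$. The convex distance to $\mathcal E$ is therefore at least $\sqrt s/(2\ell)$.

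Talagrand's inequality \cite{Tal} states that the convex distance to $\mathcal E$ is at least $\lambda$ with probability at most $e^{-\lambda^2/4}/\PP(\mathcal E)$. It gives
\[
\PP(|Q\cdot v|\ge s)\le2e^{-s/(16\ell^2)} .
\]
Take $s=C\ell^3$ with $C$ large, and sum over the $k^\ell$ words.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.block}(1)]
Let $\ell=\Theta(\log n)$ be a multiple of $h$ with $\rho^{\ell/h}\le1/n$. Fix $v\in\Sigma^\ell$ and $I'\subseteq[\ell]$ with $|I'|\ge\ell/h$. Let $Z$ be the set of states $z$ such that $z\cdot v_1\cdots v_i$ is non-terminal for all $i\in I'$.

We count the sets of $q=10\ell^2$ states of $Z$ whose trajectories along $v$ are pairwise disjoint. Reveal the trajectories one at a time. Each one must either meet itself, or carry $|I'|$ fresh non-terminal marks. The expected number of such sets is thus at most
\[
\frac{1}{q!}\Big((\ell+1)^2+n\rho^{\ell/h}\Big)^q\le2^{-q}.
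\]
There are at most $(2k)^\ell$ pairs $(v,I')$, so w.h.p.\ no such set exists for any of them.

Now choose in $Z$ one preimage of each state of $Z\cdot v$. Their trajectories occupy distinct states at each time, so each of them meets at most $(\ell+1)^2$ others. A greedy selection of disjoint trajectories shows that $|Z\cdot v|=O(\ell^4)$.

Suppose that $L$ is $h$-blocking, and consider a word $w=w'v$ whose residual is not $\Sigma^*$. Let $I$ be as in Remark~\ref{rem.subset}. By Remark~\ref{rem.block}, the set $I'=[\ell]\setminus I$ has at least $\ell/h$ elements. Moreover $S(w')\subseteq Z$. So Remark~\ref{rem.subset} applies with $M=n^{O(\ell^4)}$, and $\stc(L^*)\le\exp(O(\log^5n))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.block}(2)]
As $k\rho\le1$, the suffix tree is almost surely finite, and $R$ is $h$-blocking for some $h$. Suppose that $R^*$ is not cofinite. By Remark~\ref{rem.block} and K\"onig's lemma, there is an infinite word $w$ with no $h$ consecutive prefixes in $R^*$. We fix $h$ and show that almost surely there is no such word. There are three cases.

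Suppose first that $w$ has finitely many prefixes in $R^*$. Removing the longest leaves an infinite word with no nonempty prefix in $R$. But the words with no nonempty prefix in $R$ also form a Galton--Watson tree with offspring law $\mathrm{Bin}(k,\rho)$, and this tree is almost surely finite.

Suppose next that $w$ is ultimately periodic. There are countably many such words, and each of them almost surely has $h$ consecutive prefixes in $R$.

In the remaining case, fix $q$ with $k^hh\rho^q<1$ and take $q$ prefixes of $w$ in $R^*$. The corresponding infinite suffixes are distinct. Cut them at a common position of $w$, far enough that none of the resulting factors $v_1,\dots,v_q$ is a prefix of another. Let $w'$ be the rest of $w$. Among any $h$ consecutive prefixes of $w'$ there is one, say $u$, such that $v_ju\notin R$ for all $j$.

For fixed $v_1,\dots,v_q$, the words $v_ju$ are distinct for distinct pairs $(j,u)$. So the expected number of words $w'$ of length $ph$ with this property is at most $(k^hh\rho^q)^p$, which tends to $0$ as $p\to\infty$. There are countably many choices of $v_1,\dots,v_q$, and the proof is complete.
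\end{proof}

We turn to the lower bounds, and first describe the exploration. Given a scheme, reveal the transitions along $\Pi$, and declare the states $1\cdot u$, $u\in\Pi$, to be \emph{protected}.

A \emph{run} is specified by a protected state $z$ and a nonempty factor $v$ of a candidate, such that the transition from $z$ with letter $v_1$ is unrevealed. Note that $|v|\le N$ for large $n$. The run reads $v$ from $z$. A \emph{step} reveals the transition $e$ that is needed at the current position. From the head of $e$, it then walks along the next letters of $v$, for as long as it can use transitions revealed before $e$, and for at most $\kappa$ letters. The run \emph{fails}, and stops, if this walk, its starting state included,
\begin{enumerate}
\item[(a)] visits a protected state or the tail of $e$; or
\item[(b)] has length $\kappa$; or
\item[(c)] reaches the end of $v$ at a state that was seen before $e$ was revealed.
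\end{enumerate}
Otherwise, either the walk is blocked by an unrevealed transition, which the next step reveals, or $e$ reads the last letter of $v$ and leads to an unseen state. In the latter case the run \emph{succeeds}, and the state $z\cdot v$ becomes protected.

Thus successful runs end on distinct states, none of which is reached by a word of $\Pi$. A transition leaving a protected state can be revealed only by the first step of a run that starts there.

\begin{lemma}\label{lem.explore}
Consider at most $N$ runs, each chosen in view of what has been revealed before. There is a rule for \emph{halting} this exploration, and an event $\mathcal F$ that depends only on $A$ and $\kappa$ and holds w.h.p., with the following properties for large $n$.
\begin{enumerate}
\item Given the past, a run fails before the exploration is halted with probability at most $n^{-\gamma}$.
\item The probability that $\mathcal F$ holds and the exploration is halted is at most $n^{-\gamma N/3}$.
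\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app.explore}. The second bound is strong enough for a union bound over the candidates.

\begin{proof}[Proof of Proposition~\ref{prop.few}]
Fix $x$ and distinct candidates $y_1,\dots,y_r$ of level $t$. Let $\mathcal E$ be the event that none of the words $u_j\cdots u_{t+1}y_i$ is in $L$.

Consider the indices $j$ with $t+\kappa/\ell<j<m$. There are at least $m/2$ of them. For such a $j$, the $r$ words $u_j\cdots u_{t+1}y_i$ share their first $\kappa$ letters. These letters lead to a protected state with no revealed outgoing transition. Since the sets $C_j$ are disjoint, different indices give different states.

After these $\kappa$ letters, the $r$ words form a tree with $r$ leaves, made of fewer than $2r$ unbranched segments. We explore the segments by runs, from the root downwards, and abandon the index $j$ at the first failure. Segments that leave the same branching point begin with different letters, so all these runs are legitimate. Their total number is at most $2rm\le N$.

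Given the past, an index is abandoned with probability at most $2rn^{-\gamma}$. If the exploration is not halted and fewer than $m/4$ indices are abandoned, we obtain at least $rm/4$ distinct states whose marks are unrevealed. The event $\mathcal E$ requires all of them to be non-terminal. Hence
\[
\PP(\mathcal E\cap\mathcal F)\le n^{-\gamma N/3}+2^m(2rn^{-\gamma})^{m/4}+\rho^{rm/4}\le n^{-\gamma m/5}.
\]
The number of choices of $x,y_1,\dots,y_r$ is at most $n^{\eps(m+r(t+1))}\le n^{\gamma m/10}$, and the proposition follows.
\end{proof}

It remains to construct the schemes. In both cases we verify (P2) by building a rejected word from right to left, keeping several possibilities at each level.

\begin{proof}[Proof of Proposition~\ref{prop.scheme}(1)]
Choose an integer $q$ with $(k\rho)^q>1/\rho$, and put
\[
\ell=\Big\lfloor\frac\eps q\log_kn\Big\rfloor,\quad
\kappa=q\ell,\quad
M=2\lceil4\rho^{-\ell}\rceil,\quad
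B=M\lceil\log^2n\rceil,\quad
m=\Big\lfloor\frac{bk^\ell}{2M}\Big\rfloor .
\]
Since $k\rho>1$, we have $m=n^{\Omega(1)}$. Also $m,M,B\le n^\eps$ for large $n$.

Let $\Pi$ be the set of all words of length at most $\kappa$, and reveal the transitions and marks along it. W.h.p.\ these words lead to distinct states, and $L$ contains at least $bk^\ell/2$ words of length $\ell$. Among the latter choose disjoint sets $C_1,\dots,C_m$ of size $M$.

Call a word \emph{alive} if it has no nonempty suffix in $L$. Almost surely on survival, generation $d$ of the suffix tree has size of order $(k\rho)^d$ \cite{AN}. By the choice of $q$ and the local coupling, there are thus at least $B$ alive words of length $\kappa$ with probability at least $\sigma-o(1)$. On this event, take $B$ of them as $G$.

Candidates are shorter than $n^{\gamma/2}$, so we have a scheme. Condition (P1) holds because $u_m\cdots u_{j+1}\in L^*$.

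For (P2), we keep $B$ alive candidates at each level, starting with $G$. To pass from level $i-1$ to level $i$, we test every word $uv$ with $v$ a kept candidate and $u\in C_i'$, by revealing the marks reached by its $\ell$ longest suffixes. The whole procedure reveals at most $mBM\ell(m\ell+\kappa)=o(\sqrt n)$ transitions. W.h.p.\ none of them leads to a state already seen, so we may treat the marks reached by distinct words as independent.

For each $v$, the number of alive words $uv$ then lies in $[0,M]$ and has mean $\rho^\ell M/2\ge4$. These numbers are independent for distinct $v$. By Chernoff's bound, their sum is less than $B$ with probability at most $e^{-B/M}\le e^{-\log^2n}$. So w.h.p.\ we reach an alive candidate of level $m$, and it is not in $L^*$.
\end{proof}

For the concatenation we need paths of the first automaton that meet few terminal states. The \emph{weight} of a path is the number of its transitions whose head is terminal. The following lemma is proved in Appendix~\ref{app.light}.

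\begin{lemma}\label{lem.light}
Assume $k\rho\ge1$. For each $\Lambda>1$ there are an integer $p$ and a constant $c_0>0$ with the following property. Fix $c\in(0,c_0]$ and let $d=\lfloor c\log n\rfloor$. Then $(p+1)d+1+d\log_k\Lambda\le\frac16\log_kn$, and w.h.p., for every state $z$ of a random automaton:
\begin{enumerate}
\item at least $\Lambda^d$ words of length $(p+1)d+1$ lead from $z$ to a terminal state by a path of weight at most $2d+1$;
\item for every word $v$ with $|v|\le d\log_k\Lambda$, there is a word $u$ of length $(p+1)d$ such that the path of $u$ from $z$ has weight at most $2d$, and the path of $v$ from $z\cdot u$ has weight $0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop.scheme}(2)]
Let $A_1$ be the automaton of $L_1$ and $A$ that of $L_2$. Put $\theta=\eps/(5\log(1/\rho))$.

\emph{Blocks.} Apply Lemma~\ref{lem.light}(1) to $A_1$, with $\Lambda=e^{10/\theta}$ and $c\le\theta/10$, so that $\Lambda^d\le n$. Let $q$ be the least integer with $\Lambda^{dq}\ge n^3$. Then $q$ is bounded and $dq\le\frac25\theta\log n$. Concatenating $q$ of the paths given by the lemma, we find a length $\ell=O(\log n)$ with the following property: from every state, at least $n^3$ words of length $\ell$ lead to a terminal state by a path of weight at most $\theta\log n$. At least $n^2$ of these words lead to the same state.

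Starting from $z_m=1$, we obtain terminal states $z_{m-1},\dots,z_0$ of $A_1$ and sets $D_i\subseteq\Sigma^\ell$ with $|D_i|\ge n^2$. Each word of $D_i$ leads from $z_i$ to $z_{i-1}$ by a path of weight at most $\theta\log n$. We form $C_i$ by drawing $\lfloor n^\eps\rfloor$ independent uniform words from $D_i$.

\emph{Seeds.} Apply Lemma~\ref{lem.light}(2) at $z_0$, with $\Lambda=\rho^{-16}$ and $c=\theta/3$. This is allowed when $\gamma$ is small, because $\Lambda$ does not depend on $\gamma$. As $c\log\Lambda>\eps$, the lemma covers all words $v$ of length $\lceil\eps\log_kn\rceil$. Choose $\lfloor n^\eps\rfloor$ distinct such words, and let $G$ consist of the corresponding words $uv$. Seeds are shorter than $\ell$, and their paths from $z_0$ have weight at most $\theta\log n$.

\emph{The scheme conditions.} We claim that w.h.p.
\begin{equation}\label{eq.stamp}
\text{the drawn blocks are distinct, and each occurs in a candidate only at its own place.}
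\end{equation}
A violation is an equality between two draws, or an occurrence of a draw $u$ across the junction of two consecutive pieces $u'u''$ of a candidate. Here $u'$ is a draw, and $u''$ is a draw from the next set or a seed. Given the offset and the other draws, at most one value of $u$ produces the violation. This remains true when $u$ is itself the draw $u'$ or $u''$, as its letters are then determined one after another. So a violation has probability $O(\ell\,(mn^\eps)^3/n^2)=o(1)$.

Put $\kappa=3\ell$, and let $\Pi$ be the set of factors of length at most $\kappa$ of candidates. Such a factor meets at most four pieces, so $|\Pi|=O(m\ell^2n^{4\eps})\le N$. As $\Pi$ is independent of $A$, (S3) holds w.h.p. A factor of length $\kappa$ contains a whole block, so by \eqref{eq.stamp} it occurs only once in a candidate. We therefore have a scheme. Condition (P1) holds because $u_m\cdots u_{j+1}$ leads to the terminal state $z_j$ of $A_1$.

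\emph{Productivity.} Read a candidate of level $i$ from $z_i$ in $A_1$. Call one of its suffixes \emph{critical} if it starts at a terminal state of this path, and call the candidate \emph{alive} if none of its critical suffixes is in $L_2$. An alive candidate of level $m$ is not in $L_1L_2$. Each block or seed contributes at most $\theta\log n+1$ critical suffixes. If their marks in $A$ are fresh, they are all non-terminal with probability at least
\[
\rho^{\theta\log n+1}\ge\beta:=n^{-\eps/4}.
\]

Put $B=\lceil n^{\eps/2}\rceil$. The critical suffixes of a seed $uv$ all end with $v$, so different seeds have different critical suffixes. These words lie in $\Pi$. The seeds are thus alive independently, and w.h.p.\ at least $B$ of them are. Keep $B$ alive seeds.

Suppose that $B$ alive candidates of level $i-1$ have been kept. Process them in turn. For a kept candidate $w$, consider the critical suffixes of the words $uw$, $u\in C_i'$, that start inside $u$. For each such suffix we find the state of $A$ to which it leads. If its length is at most $\kappa$, this state is already known. Otherwise we use a run, starting from the state reached by its first $\kappa$ letters. If none of these runs fails, we reveal the marks. We call $w$ \emph{fertile} if we find in this way $B$ alive words $uw$. The $B$ candidates kept at level $i$ are alive extensions of one fertile $w$.

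These runs are legitimate, because no two of them start from the same state. Indeed, the first $\kappa$ letters of a long suffix contain the whole block of level $i-1$, so by \eqref{eq.stamp} they determine the length of the suffix. The candidates kept at level $i-1$ differ only in that block, so these letters determine the suffix itself. The number of runs is at most $mBn^\eps\ell\le N$. Distinct suffixes lead to distinct states, so all the marks that we reveal are fresh.

By Lemma~\ref{lem.explore}, the runs for a given $w$ contain a failure with conditional probability at most $n^{\eps}\ell n^{-\gamma}\le\frac12$. If there is none, the number of alive words $uw$ lies in $[0,|C_i'|]$ and has mean at least $\beta|C_i'|\ge2B$. It is then at least $B$ with probability at least $\beta/2$. So, unless the exploration is halted, each $w$ is fertile with conditional probability at least $\beta/4$. The probability that some level has no fertile candidate is at most $m(1-\beta/4)^B+o(1)=o(1)$. This proves (P2).
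\end{proof}

\section{Algorithmic consequences}
\label{sec.conseq}

Lower bounds on state complexity apply to every algorithm whose output is a deterministic automaton.

\begin{corollary}
For the uniform distribution, every algorithm that builds a deterministic automaton for $L_1L_2$ has average running time at least $\exp(n^{1/2-o(1)})$. If $k\ge3$, every algorithm that builds one for $L^*$ has average running time at least $\exp(n^{\Omega(1)})$.
\end{corollary}

In the other direction, Remark~\ref{rem.subset} counts the accessible states of the usual subset construction, and not only the residuals.

\begin{corollary}
For all $k\geq2$ and $0<b<1$, the accessible subset constructions for concatenation and star run w.h.p.\ in time $\exp(O(n^{3/4}))$.
\end{corollary}

For the star of a uniform binary automaton, one does not even need to read the input in full.

\begin{corollary}
If $k\rho\le1$, there is an algorithm that, w.h.p., computes the minimal automaton of $L^*$ after inspecting a number of transitions that is bounded in probability.
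\end{corollary}

\begin{proof}
Test, for $T=1,2,\dots$, whether $L^*$ contains all words with length in $[T,2T)$. At the first success, $L^*$ is cofinite and its complement is known. By Theorem~\ref{th.star}(1), the value of $T$ at which this happens is bounded in probability.
\end{proof}

Some questions remain open. We expect the true order to be $\exp(n^{1/2+o(1)})$ in Theorem~\ref{th.concat}, and also in the exploding case of Theorem~\ref{th.star}, but we have not proved this. Our upper bounds hold with high probability, and we do not claim them for the expectation. Finally, we have no lower bound for concatenation when $k\rho<1$.

\appendix

\section{Details of the proof of Lemma~\ref{lem.explore}}
\label{app.explore}

Put $\Phi=n^{\gamma/2}$ and $J=\lceil4/\gamma\rceil$. Number the transitions revealed by the runs $1,2,\dots$, in order. There are at most $N^2$ of them, and step $i$ is the step that reveals transition $i$.

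A revealed transition is \emph{inner} if its tail is not protected. A state can become protected only when it is first seen. So the inner transitions are exactly those revealed by a step that is not the first of its run.

In a path of inner transitions, a \emph{switch} is a pair of successive transitions $(i,j)$ with $j\ne i+1$. In a closed path, the pair formed by the last and the first transition is included, so a closed path has at least one switch. A \emph{knot} is a path of at most $\kappa$ distinct inner transitions that either is closed, or is open with exactly $J$ switches. Knots are \emph{separated} if transition numbers taken from two different knots always differ by at least $2$.

We halt the exploration as soon as one of the following conditions is violated.
\begin{enumerate}
\item[(T1)] Along revealed transitions, no word of length at most $\kappa$ sends more than $\Phi$ states to the same state.
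\item[(T2)] There is no family of $N$ separated knots.
\end{enumerate}

\paragraph{The event $\mathcal F$.}
Let $\mathcal F$ be the event that (T1) holds for the whole automaton. Fix a word of length at most $\kappa$ and a constant $q$, and follow the word from $q$ independent uniform states. If they all end at the same state, then each trajectory after the first meets an earlier one. This has probability at most $(q(\kappa+1)^2/n)^{q-1}$. By Markov's inequality, the word sends more than $\Phi$ states to one state with probability at most
\[
\Phi^{-q}\,n^q\big(q(\kappa+1)^2/n\big)^{q-1}=n^{1-q\gamma/2+o(1)} .
\]
There are $n^{O(1)}$ words. Taking $q$ large shows that $\mathcal F$ holds w.h.p.

\paragraph{Proof of the first property.}
Consider a run along $v$. At each step, the head of the revealed transition is uniform in $Q$. There are at most $2N$ protected states. By (T1), a step therefore causes failure (a) with probability at most $(2N+1)(\kappa+1)\Phi/n$, and there are at most $N$ steps. Failure (c) requires one of the last $\kappa+1$ letters of $v$ to lead to a seen state, so it has probability at most $(\kappa+1)(N^2+N)/n$.

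Failure (b), when (a) does not occur, requires the head revealed for some letter $v_i$ to lie in the set $E_i$ of states from which $v_{i+1}\cdots v_{i+\kappa}$ can be read along inner transitions. The sets $E_i$ only grow during the run. So it suffices to bound $\sum_i|E_i|$ at any moment when (T1) and (T2) hold.

Take a maximal family of separated knots. It has fewer than $N$ members, so at most $3N\kappa$ transitions have a number within distance $1$ of a number in the family. Each pair $(z,i)$ with $z\in E_i$ defines a path of length $\kappa$. We distinguish two cases.
\begin{itemize}
\item The path uses one of these transitions. Choose the transition, the index $i$ and the position of the transition in the path. By (T1), at most $\Phi$ choices remain for $z$. This gives at most $3N^2\kappa^2\Phi$ pairs.
\item The path uses none of them. By maximality it contains no knot, so its transitions are distinct and it has fewer than $J$ switches. It is determined by its first transition and by the position and letter of each switch. There are at most $N^2(1+k\kappa)^J$ such paths. By (S2), the label of each occurs at most $n^{\gamma/2}$ times in $v$.
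\end{itemize}
Hence $\sum_i|E_i|\le N^2n^{\gamma/2+o(1)}$. The three kinds of failure have total probability at most $N^2n^{\gamma/2-1+o(1)}\le n^{-\gamma}$.

\paragraph{Proof of the second property.}
On $\mathcal F$, the exploration can be halted only by (T2). A switch $(i,j)$ requires the head of $i$ to be the tail of $j$. We say that it is \emph{decided} at step $\max(i,j-1)$.
\begin{itemize}
\item If $j\le i$, the tail of $j$ is known before step $i$. The switch then has conditional probability at most $1/n$.
\item If $j>i+1$, the head of $i$ is known before step $j-1$. As $j$ is inner, its tail is the end of the walk of step $j-1$, which has length less than $\kappa$ and uses older transitions. By (T1), the switch has conditional probability at most $\omega:=\kappa\Phi/n$.
\end{itemize}
Note that $1/n\le\omega$ and $N^2\omega\le n^{-\gamma}$.

A \emph{pattern} is a sequence of at most $\kappa$ distinct numbers in $[N^2]$ that could describe a knot. Closed knots are written so as to start just after a switch. A pattern with $s$ switches consists of $\iota$ intervals of consecutive numbers, where $\iota=s$ if it is closed, and $s=J$, $\iota=J+1$ if it is open.

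A step $i$ decides at most two switches of the pattern. If it decides two, then one interval ends at $i$ and another begins at $i+1$. Let $a\le s/2$ be the number of such steps, so that the pattern has $s-a$ deciding steps.

To describe a pattern, we give for each interval its length, and either its first number or the interval that it immediately follows. So there are at most $(2\kappa^2)^\iota(N^2)^{\iota-a}$ patterns of a given type with parameters $s$ and $a$. Give each of them the value $\omega^{s-a}$. The sum $W$ of all the values satisfies
\[
W\le\sum_{s\ge1}(s+1)(2\kappa^2)^sn^{-\gamma s/2}+(J+1)(2\kappa^2)^{J+1}N^2n^{-\gamma J/2}\le n^{-\gamma/3}.
\]

Separated patterns have disjoint sets of deciding steps. Conditioning successively on these steps, we see that $N$ given separated patterns are all realized with probability at most the product of their values. Thus (T2) is violated with probability at most $W^N\le n^{-\gamma N/3}$. \qed

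\section{Paths of small weight}
\label{app.light}

We prove Lemma~\ref{lem.light}. Choose $p$ with $pb\ge2\Lambda$. Then choose $c_0$ so small that the depth $D=\lfloor(p+1)d+1+d\log_k\Lambda\rfloor$ satisfies the bound stated in the lemma.

Explore the automaton breadth first from a state $z$, to depth $D$. This reveals $O(n^{1/6})$ transitions, so two of them lead to states already seen with probability $O(n^{-4/3})$. Hence w.h.p., for every $z$, at most one transition does so. In that case, at least $k^{d-1}-1$ states at depth $d$ are the roots of disjoint complete $k$-ary trees that extend to depth $D$. We condition on the transitions. The marks in these trees are independent.

Consider one of the trees. Define a branching process in which the children of a node are its descendants at distance $p$ that are reached by a path of weight at most $1$. Its offspring number is bounded, and has mean
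\[
\mu\ge k^p\,p\,b\,\rho^{p-1}\ge pb\ge2\Lambda ,
\]
where we used $k\rho\ge1$. The size of generation $d$ has second moment $O(\mu^{2d})$. By the Paley--Zygmund inequality, with probability bounded away from zero this generation has at least $(2\Lambda)^d/2$ nodes. Each of them is reached from $z$ by a path of length $(p+1)d$ and weight at most $2d$. The marks below these nodes are still unrevealed.

For part 1, append a fixed letter to each of these paths. Each one then ends at a terminal state with probability $b$, independently of the others. So at least $\Lambda^d$ of them do, with probability $1-o(1)$.

For part 2, the path of $v$ from each of these nodes has weight $0$ with probability $\rho^{|v|}\ge k^{-|v|}\ge\Lambda^{-d}$, again independently. So one of them does, with probability $1-o(1)$.

In both cases, each tree succeeds with probability bounded away from zero. All the trees fail with probability $\exp(-\Omega(k^d))$, where $k^d=n^{\Omega(1)}$. A union bound over $z$ and $v$ completes the proof. \qed

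\begin{thebibliography}{99}

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BDS} F.~Bassino, J.~David and A.~Sportiello. Asymptotic enumeration of minimal automata. In \emph{STACS 2012}, pages 88--99.

\bibitem{BGN} F.~Bassino, L.~Giambruno and C.~Nicaud. The average state complexity of rational operations on finite languages. \emph{Internat. J. Found. Comput. Sci.}, 21, 2010.

\bibitem{Bir} J.-C. Birget. Intersection and union of regular languages and state complexity. \emph{Inform. Process. Lett.}, 43, 1992.

\bibitem{CDKN} A.~Carayol, P.~Duchon, F.~Koechlin and C.~Nicaud. Random deterministic automata with one added transition. \emph{Log. Methods Comput. Sci.}, 21(1), 2025. arXiv:2402.06591.

\bibitem{CP} G.~Chapuy and G.~Perarnau. Short synchronizing words for random automata. In \emph{SODA 2023}. arXiv:2207.14108.

\bibitem{DFN} S.~De Felice and C.~Nicaud. Average case analysis of Brzozowski's algorithm. \emph{Internat. J. Found. Comput. Sci.}, 27, 2016.

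\bibitem{GMRY} Y.~Gao, N.~Moreira, R.~Reis and S.~Yu. A survey on operational state complexity. arXiv:1509.03254.

\bibitem{Lyo} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.}, 18, 1990.

\bibitem{Mar} A.~Martinsson. Synchronizing random automata through repeated `a' inputs. arXiv:2306.09040.

\bibitem{Mas} A.~N. Maslov. Estimates of the number of states of finite automata. \emph{Soviet Math. Dokl.}, 11, 1970.

\bibitem{Nic99} C.~Nicaud. Average state complexity of operations on unary automata. In \emph{MFCS 1999}.

\bibitem{Nic14} C.~Nicaud. Random deterministic automata. In \emph{MFCS 2014}.

\bibitem{Tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81, 1995.

\bibitem{YZS} S.~Yu, Q.~Zhuang and K.~Salomaa. The state complexities of some basic operations on regular languages. \emph{Theoret. Comput. Sci.}, 125, 1994.

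\end{thebibliography}

\end{document}
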